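\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear,round]{natbib}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{pro}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}{Remark}
\DeclareMathOperator{\PRV}{PRV}
\DeclareMathOperator{\PCV}{PCV}
\DeclareMathOperator{\Var}{Var}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\sG}{\mathsf G}
\newcommand{\ov}{\overline}
\newcommand{\toP}{\to^P}
\newcommand{\toS}{\to^{\mathcal S}}
\allowdisplaybreaks

\title{The pre-averaged realized skewness under fully endogenous sampling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Koike and Liu proved a joint central limit theorem for the pre-averaged quadratic and cubic variations of an It\^o semimartingale observed with noise at random times. We show that it holds as soon as the observation times obey a law of large numbers on the scale of the pre-averaging window. The times may be triggered by the jumps, the volatility need only be c\`adl\`ag, and uniformly integrable squares of the noise suffice for symmetric weights. For exogenous times the sampling condition is also necessary, and for general weights we find the exact tail condition on the noise. We also derive the non-degenerate limit of the cubic variation for continuous prices, which Koike and Liu left as a conjecture.
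\end{abstract}

\section{Introduction}

High-frequency data make it possible to measure the asymmetry of returns along a single price path, and \citet{ACJV} found that the sample skewness of intraday returns predicts the cross-section of equity returns. When the log price is an It\^o semimartingale $X$, this statistic, suitably normalized, estimates
\begin{equation}\label{skew}
\sum_{s\le T}(\Delta X_s)^3\Big/[X,X]_T^{3/2}.
\end{equation}
Tick data, however, are noisy and arrive at random times. The usual remedy for noise is pre-averaging \citep{PV,JLMPV}, whose theory for equidistant times is given in \citet{JPV} and Chapter 16 of \citet{JP}.

For random times, \citet{K17} showed that dependence between the times and a continuous $X$ does not affect the limit law of the pre-averaged realized volatility, and \citet{K16} added jumps. Theorem 3 of \citet{KL} gives the joint law of the two estimators needed for \eqref{skew}, and to our knowledge it remains the most general such result. It has three restrictions. First, the expected durations must converge \emph{conditionally on all past and future jumps}, which excludes exit times of a pure-jump L\'evy process. Second, the volatility and the expected duration must be It\^o semimartingales, and the drift, the jump coefficient and the noise variance must be H\"older continuous in mean square. Third, the noise must have six moments, and the mesh must be of almost the same order as the mean duration. In other directions, \citet{JLZ} treat the integrated volatility under serially dependent noise, which we do not consider. Without noise, \citet{VZ} treat exit times for deterministic characteristics and finitely many jumps, and \citet{Guo} treats grids whose next point is known in advance.

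The aim of this paper is to remove the three restrictions. Theorem \ref{main} replaces all conditions on expected durations by a pathwise law of large numbers, Assumption [S]. It covers, for example, the times at which a general It\^o semimartingale with non-vanishing volatility has moved by a given amount. Theorem \ref{converse} shows that [S] is necessary for exogenous times. For i.i.d.\ durations and noise the exact tail exponents are $4/3$ and $12/5$ (Proposition \ref{iid}), and the second condition disappears for symmetric weights.

When $X$ is continuous, the limit of the cubic variation in Theorem \ref{main} is zero. Remark 6 of \citet{KL} conjectures a faster rate and a biased mixed normal limit, and notes that this is open even for equidistant times. Theorem \ref{cont} gives this limit. It shows that endogeneity does affect the pre-averaged statistic at that order.

The separation of large and small jumps and the enlargement of the filtration follow \citet{JP}, and the integration by parts for small jumps follows \citet{KL}. Lemma \ref{clt} adapts the argument of \citet{Roo}. The reason why dependence on the jumps is harmless is in Lemma \ref{win}(c). The observation rate just before a time $s$ is a predictable process, so its convergence for almost every $s$ carries over to the jump times.

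Section \ref{sec2} states the results with jumps, Section \ref{sec3} treats the continuous case, and Section \ref{sec4} contains the proofs.

\section{Microstructure noise and stochastic sampling}\label{sec2}

On a filtered space $(\Omega,\F,(\F_t),P)$ satisfying the usual conditions, let
\[
X_t=X_0+\int_0^tb_sds+\int_0^t\sigma_sdB_s+(\delta1_{\{|\delta|\le1\}})\star(\mu-\nu)_t+(\delta1_{\{|\delta|>1\}})\star\mu_t .
\]
Here $B$ is a Brownian motion, $\mu$ is a Poisson random measure on $\mathbb R_+\times E$ with compensator $\nu=dt\,\lambda(dz)$, and $\delta$ is predictable. We write $X^c=\int\sigma dB$ and fix $T>0$ and $\Delta_n\to0$.

The observation times are stopping times $0\le t_0<t_1<\cdots\uparrow\infty$, which depend on $n$ and may be infinite. We put $t_j=0$ for $j<0$, $N_t=\#\{j\ge0:t_j\le t\}-1$ and $N=N_T$. We observe $Y_j=X_{t_j}+\epsilon_j$ for $0\le j\le N$. The $\epsilon_j$ live on an extension, and given $\F$ they are independent with laws $Q_{t_j}$. Here $Q_t(\omega,du)$ is a progressively measurable kernel with mean zero and variance $\alpha_t$. The symbol $\toS$ denotes $\F$-stable convergence in law \citep[Section 2.2.1]{JP}.

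\subsection{Construction of estimators}

Take integers $k_n$ with $k_n\sqrt{\Delta_n}\to\theta\in(0,\infty)$. Let $g$ be continuous on $\mathbb R$, zero outside $(0,1)$, and piecewise $C^1$ with a piecewise Lipschitz derivative. Put
\[
\psi_0=\int g,\quad\psi_1=\int (g')^2,\quad\psi_2=\int g^2,\quad\psi_3=\int g^3,\quad\chi=\int (g')^3,
\]
and assume $\psi_3\ne0$. If $g(x)=g(1-x)$, then $\chi=0$. With $\ov Y_i=\sum_{p=1}^{k_n-1}g(p/k_n)(Y_{i+p}-Y_{i+p-1})$, the estimators are
\[
\PRV^n_T=\frac1{\psi_2k_n}\sum_{i=0}^{N-k_n+1}\ov Y_i^2-\frac{\psi_1}{2\psi_2k_n^2}\sum_{j=1}^N(Y_j-Y_{j-1})^2,\qquad
\PCV^n_T=\frac1{\psi_3k_n}\sum_{i=0}^{N-k_n+1}\ov Y_i^3 .
\]

\subsection{Asymptotic results}

\subsubsection{Assumptions}

\begin{itemize}
\item[{[H]}] $b$ is progressively measurable and locally bounded, and $\sigma$ is adapted and c\`adl\`ag. There are stopping times $\rho_p\uparrow\infty$ and deterministic $\gamma_p\in L^2(\lambda)$ with $|\delta(t,z)|\wedge1\le\gamma_p(z)$ for $t\le\rho_p$.
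\item[{[N]}] $\alpha$ is c\`adl\`ag, and there are stopping times $\rho_p\uparrow\infty$ such that, for each $p$,
\[
\lim_{x\to\infty}\sup_{\omega,\,t<\rho_p(\omega)}\int_{|u|>x}u^2Q_t(\omega,du)=0 .
\]
\end{itemize}
Throughout, $G$ is an adapted c\`adl\`ag process with $G>0$ and $G_->0$. Let $A_t=t+\sum_{s\le t}(\Delta X_s)^2$. The rescaled waiting time for the next $u\Delta_n^{-1/2}$ observations is
\[
D^n_s(u)=\Delta_n^{-1/2}\big(t_{N_s+\lceil u\Delta_n^{-1/2}\rceil}\wedge T-s\big).
\]
\begin{itemize}
\item[{[S]}] $\Delta_nN\toP\int_0^TG_s^{-1}ds$, and $\int_0^T|D^n_s(u)-uG_s|\,dA_s\toP0$ for every $u>0$.
\end{itemize}

To compare [S] with the usual conditions, fix $\xi\in(5/6,1)$ and a filtration $(\mathcal H_t)\supset(\F_t)$. Put $\bar r=\Delta_n^\xi$, $r_n=\max_j(t_j\wedge T-t_{j-1}\wedge T)$ and
\begin{equation}\label{rho}
\varrho_j=\big(\Delta_n^{-1}E[(t_{j+1}-t_j)\wedge\bar r\,|\,\mathcal H_{t_j}]-G_{t_j}\big)1_{\{0\le j\le N\}} .
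\end{equation}

\begin{pro}\label{suff}
\emph{(a)} If $r_n=o_P(\bar r)$ and $\max_i\sqrt{\Delta_n}\sum_{i\le j\le i+\Delta_n^{-1/2}}|\varrho_j|\toP0$, then \emph{[S]} holds.

\emph{(b)} Assume \emph{[H]}, $\sigma^2>0$ and $\sigma_-^2>0$. Then the times $t_0=0$, $t_{j+1}=\inf\{t>t_j:|X_t-X_{t_j}|>\sqrt{\Delta_n}\}$ satisfy \emph{[S]} with $G=\sigma^{-2}$.
\end{pro}

\begin{rmk}
Assumption [A1] of \citet{KL} is used in their proof with durations bounded by $\bar r$, for $\xi$ close to 1. In that form it implies the hypothesis of (a), with $\mathcal H_t$ generated by $\F_t$ and the whole of $\mu$.\footnote{Some truncation is needed. I.i.d.\ durations equal to $\Delta_n^{-1}$ with probability $\Delta_n^2$, and to $\Delta_n$ otherwise, have mean $\sim2\Delta_n$. Yet they give the equidistant grid on $[0,T]$ with probability tending to one.} Their [A2] and [A3] imply [H], [N] and \eqref{tail} below, and their [A4] is not needed.

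We may also take $\mathcal H_t=\F_t$. Then (a) covers the successive times at which a strictly $a$-stable L\'evy process driven by $\mu$ moves by more than $\Delta_n^{1/a}$. Indeed, each duration divided by $\Delta_n$ is independent of the past and has a fixed law with exponential tails. Such schemes are excluded in Remark 3 of \citet{KL}.
\end{rmk}

\subsubsection{Notation}

For $y\in\mathbb R$, $r\in\{2,3\}$ and $a,b\in\{1,2\}$, set $\phi_u(y)=\int u(x)u(x+y)dx$ and
\begin{gather*}
R_s(y)=\theta\sigma_s^2G_s\phi_g(y)+\theta^{-1}\alpha_s\phi_{g'}(y),\qquad
\Sigma^{(r)}_T=\int_0^T\!\!\int_0^1R_s(y)^r\,dy\,\frac{ds}{\theta G_s},\\
\varphi_a(y)=\frac{a+1}{\psi_{a+1}}\int g(x)^ag(x+y)dx,\\
\Gamma_T^{ab}=\frac{4\Sigma^{(2)}_T}{\psi_2^2}1_{\{a=b=1\}}+\sum_{s\le T}(\Delta X_s)^{a+b}\sum_\pm\int_{\mathbb R_\pm}\big(\theta\sigma_{s\pm}^2G_{s\pm}\varphi_a\varphi_b+\theta^{-1}\alpha_{s\pm}\varphi_a'\varphi_b'\big)dy ,
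\end{gather*}
where the value at $s+$ is the value at $s$. This is the matrix $\Gamma_T$ of \citet{KL}.\footnote{In their arXiv version a square is missing in $\Phi_{3-}$ and in the factor $k_n^2$ of $\PRV^n_T$. The labels $\pm$ on the constants $\Phi$ are also interchanged, which is immaterial for symmetric $g$.} Finally, let $\mathcal C^n=-\chi\psi_3^{-1}k_n^{-3}\sum_{j=0}^N\epsilon_j^3$.

\subsubsection{Results}

Below, $\zeta$ is a standard normal variable or vector independent of $\F$.

\begin{thm}\label{main}
Under \emph{[H]}, \emph{[N]} and \emph{[S]},
\[
\Delta_n^{-1/4}\Big(\PRV^n_T-[X,X]_T,\ \PCV^n_T-\sum_{s\le T}(\Delta X_s)^3-\mathcal C^n\Big)^*\toS\Gamma_T^{1/2}\zeta .
\]
The term $\mathcal C^n$ can be dropped if $\chi=0$, or if for each $p$
\begin{equation}\label{tail}
\lim_{x\to\infty}\sup_{\omega,\,t<\rho_p(\omega)}x^{12/5}Q_t(\omega,\{|u|>x\})=0 .
\end{equation}
\end{thm}

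The delta method gives the limit law of the skewness estimator.

\begin{cor}
Under these assumptions, on $\{[X,X]_T>0\}$,
\[
\Delta_n^{-1/4}\bigg(\frac{\PCV^n_T-\mathcal C^n}{(\PRV^n_T)^{3/2}}-\frac{\sum_{s\le T}(\Delta X_s)^3}{[X,X]_T^{3/2}}\bigg)\toS\sqrt{d^*\Gamma_Td}\;\zeta,
\]
where $d=[X,X]_T^{-5/2}\big(-\frac32\sum_{s\le T}(\Delta X_s)^3,\ [X,X]_T\big)^*$.
\end{cor}

\begin{rmk}
The term $\mathcal C^n$ can always be estimated. Expanding the cube gives $\sum_{j=1}^{N-1}(Y_{j+1}-2Y_j+Y_{j-1})^3=-6\sum_j\epsilon_j^3+O_P(\Delta_n^{-1})$, because $X$ is a.s.\ bounded on $[0,T]$ and mixed products of the noise have locally bounded conditional absolute means. Hence $\mathcal C^n$ may be replaced by $\chi/(6\psi_3k_n^3)$ times this sum.
\end{rmk}

The next two results show that the hypotheses cannot be relaxed for exogenous times and i.i.d.\ noise.

\begin{thm}\label{converse}
Let the $t_j$ be $\F_0$-measurable, let $G$ be deterministic, and suppose that $\Delta_nN_t\toP\int_0^tG_s^{-1}ds$ for all $t\le T$. If the first component in Theorem \ref{main} has the stated limit law for $X=B$ and $\epsilon=0$, then \emph{[S]} holds for every $X$ satisfying \emph{[H]}.
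\end{thm}

\begin{pro}\label{iid}
Assume \emph{[H]} and let $\Delta_n=1/n$.

\emph{(a)} Let $t_j=(\mathsf T_1+\dots+\mathsf T_j)/n$, with $\F_0$-measurable i.i.d.\ positive $\mathsf T_j$ of mean one. Then \emph{[S]} holds with $G=1$ if and only if $x^{4/3}P(\mathsf T_1>x)\to0$ as $x\to\infty$.

\emph{(b)} Let $t_j=j/n$, $X$ be continuous, $\chi\neq0$, and $Q_t=Q$ be a fixed law with finite variance. Then $\mathcal C^n$ can be dropped in Theorem \ref{main} if and only if \eqref{tail} holds.
\end{pro}

We do not claim that [S] is necessary for endogenous times.

\section{The continuous case}\label{sec3}

For continuous $X$ we look at a finer scale, and we impose stronger conditions, which we do not claim to be minimal.
\begin{itemize}
\item[{[C]}] (i) $\delta=0$, and $\sigma^2$, $G$ and $\alpha$ are semimartingales. (ii) With $\mathcal H_t=\F_t$ in \eqref{rho}, $r_n=o_P(\bar r)$ and $\sum_j\varrho_j^2=o_P(\Delta_n^{-1/2})$. (iii) $\int u^6Q_t(du)$ is locally bounded, and $\beta_t=\int u^3Q_t(du)$ is c\`adl\`ag.
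\end{itemize}
Put $\kappa_u=\iint_{x<y}g(x)u(y)^2dxdy$ and
\[
\mathcal B_T=\frac1{\psi_3}\bigg\{3\psi_0\int_0^TR_{s-}(0)dX_s+3\theta\kappa_g[X,\sigma^2G]_T+\frac{3\kappa_{g'}}\theta[X,\alpha]_T-\frac\chi{\theta^3}\int_0^T\frac{\beta_s}{G_s}ds\bigg\}.
\]

\begin{thm}\label{cont}
Under \emph{[H]} and \emph{[C]},
\[
\Delta_n^{-1/2}\Big(\PCV^n_T-\sum_{j=1}^N(X_{t_j}-X_{t_{j-1}})^3\Big)\toS\mathcal B_T+\sqrt{12\,\Sigma_T^{(3)}/\psi_3^2}\;\zeta .
\]
\end{thm}

\begin{rmk}
For $t_j=j\Delta_n$ the subtracted sum is $o_P(\sqrt{\Delta_n})$ \citep[Theorem 3.4.1]{JP}, so Theorem \ref{cont} gives the conjectured limit of $\Delta_n^{-1/2}\PCV^n_T$. Its noise-free counterpart is due to \citet{KP}.

For endogenous times the sum is the ``tricity'' of \citet{LMRZZ}. If $\Delta_n^{-1/2}$ times it converges in probability, its limit is added to the bias. For example, take $X=B$ and the successive exit times of its increments from $(-a\sqrt{\Delta_n},a'\sqrt{\Delta_n})$. Then [C](ii) holds with $G=aa'$, and the additional bias is $(a'-a)T$.
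\end{rmk}

\section{Proofs}\label{sec4}

We write $k=k_n$, and $\lesssim$ hides a deterministic constant that does not depend on $n$, on summation indices, or on the truncation level $m$ below. We say that an adapted c\`adl\`ag $F\ge0$ is \emph{dominated} by a continuous adapted increasing $F'$, with $F'_0=0$, if $EF_\rho\lesssim EF'_\rho$ for all stopping times $\rho\le T$. Lenglart's inequality \citep[I.3.30]{JS} then gives
\[
P(\sup_{t\le T}F_t>a)\lesssim a'/a+P(F'_T\ge a')\qquad(a,a'>0).
\]
For a locally square-integrable martingale $M$ with $M_0=0$, $|M|$ is dominated by $\langle M\rangle^{1/2}$ \citep[Lemma 1]{KL}.

\subsection{Proof of Theorem \ref{main}}

\subsubsection{Localization}

After a suitable stopping time we replace $b,\sigma,\delta$ by 0 and $Q_t$ by the Dirac mass at 0, and we delete the jumps exceeding a constant. So we may assume that $b,\sigma,\alpha$ are bounded, that $|\delta|\le\gamma$ for a bounded $\gamma\in L^2(\lambda)$, and that [N] (and \eqref{tail}, when assumed) is uniform in $t$. This only deletes atoms of $dA$, so [S] is preserved. The processes $G$ and $1/G$ are a.s.\ bounded on $[0,T]$.

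\subsubsection{Notation and estimates}

Set $s_j=t_j\wedge T$, $I_j=(s_{j-1},s_j]$, $\ov I_i=(s_i,s_{i+k}]$, $\ell_i=|\ov I_i|$ and $\ell^*=\max_i\ell_i$. Put $\epsilon_j=0$ unless $0\le j\le N$. Let $g_p=g(p/k)$, $h_p=k(g_p-g_{p+1})$, $\ov g_i=\sum_jg_{j-i}1_{I_j}$ and
\[
\ov V_{i,t}=\int_0^t\ov g_i\,dV,\qquad\ov V_i=\ov V_{i,T},\qquad\ov\epsilon_i=\frac1k\sum_jh_{j-i}\epsilon_j .
\]
Then $\ov Y_i=\ov X_i+\ov\epsilon_i$ for $0\le i\le N-k+1$. From now on $\sum_i$ runs over $-k\le i\le N$, and the $O(k)$ added indices are called \emph{edge indices}. Each $s\in(0,T]$ lies in exactly $k$ of the $\ov I_i$.

Note that $N=O_P(k^2)$. If $V$ is a martingale with $d\langle V\rangle\le c\,dt$ and the $a_i$ are $\F$-measurable, then
\begin{equation}\label{basic}
E\sum_i\ov V_i^2\lesssim ck,\qquad E[\ov\epsilon_i^2|\F]\lesssim k^{-1},\qquad\Var\Big(\sum_ia_i\ov\epsilon_i\Big|\F\Big)\lesssim\sum_ia_i^2 ,
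\end{equation}
the last by Young's convolution inequality.

Put $\sG=\theta^2G$, $\tau_s(u)=k(s_{N_s+\lfloor ku\rfloor}-s)$ for $u\in\mathbb R$, and $\tau_s=\tau_s(1)$. By monotonicity in $u$, the second part of [S] is equivalent to
\begin{equation}\label{S}
\int_0^T|\tau_s(u)-u\sG_s|\,dA_s\toP0\qquad(u>0).
\end{equation}
We call a random time $S$ \emph{regular} on an event $\Omega_0\subset\{0<S<T\}$ if
\[
k^{-1}(N_{S+v/k}-N_S)\toP v/\sG_{S\pm}\quad\text{on }\Omega_0,\text{ whenever }\pm v>0 .
\]
Equivalently, $\tau_S(u)\toP u\sG_{S\pm}$ on $\Omega_0$ for $\pm u\ge0$, locally uniformly in $u$. Let $E_m=\{\gamma>1/m\}$, and let $S_1<S_2<\cdots$ be the times of the atoms of $\mu$ with marks in $E_m$.

\begin{lem}\label{win}
\emph{(a)} For every increasing process $V$, $\sum_i\int_{\ov I_i}(V_s-V_{s_i})ds\le\int_0^T\tau_sdV_s$. In particular $\sum_i\ell_i^2=O_P(1)$.

\emph{(b)} $\sum_i\ell_i^21_{\{k\ell_i>L\}}\toP0$ on $\{\sup_{s\le T}\sG_s\le L/4\}$. Moreover $\sqrt k\,\ell^*\toP0$ and $k\sum_j|I_j|^2\toP0$.

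\emph{(c)} Each $S_q$ is regular on $\{S_q<T,\Delta X_{S_q}\ne0\}$. Every subsequence has a further subsequence along which almost every $s\in(0,T)$ is regular on $\Omega$.
\end{lem}

\begin{proof}
(a) The $i$th term equals $\int_{\ov I_i}(s_{i+k}-s)dV_s$, and $s_{i+k}-s\le\tau_s/k$ on $\ov I_i$.

(b) If $k\ell_i>L$, then $\tau_s>L/2$ on the first half of $\ov I_i$, where $s_{i+k}-s$ has integral $3\ell_i^2/8$. So the sum is at most $\frac83\int\tau_s1_{\{\tau_s>L/2\}}ds$, and \eqref{S} applies. Next, $\ell_i\le\ell_{i'}+\ell_{i'+k}$ for $i-k<i'\le i$, so at least $k$ windows have length at least $\ell^*/2$. Hence either $k\ell^*\le2L$, or $k(\ell^*)^2/4$ is bounded by the sum just considered. Finally, $k\sum_j|I_j|^2\le2\int\tau_s(u)ds$ whenever $ku\ge1$, and $u>0$ is arbitrary.

(c) Let $v>0$. By \eqref{S} and inversion of monotone functions, $k^{-1}(N_{s+v/k}-N_s)\to v/\sG_s$ in $ds\otimes P$-measure. The same convergence holds in probability at $s=S_q$ on the stated event. Shifting $s$ by $v/k$, we see that
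\[
\Upsilon^n_s=1\wedge\big|k^{-1}(N_{s-}-N_{(s-v/k)-})-v/\sG_{s-}\big|
\]
tends to 0 in measure. This process is left-continuous and adapted, hence predictable. Therefore
\[
E\sum_{S_q\le T}\Upsilon^n_{S_q}=\lambda(E_m)\,E\int_0^T\Upsilon^n_sds\to0,
\]
which proves the first claim. A diagonal extraction over rational $v$ gives the second.
\end{proof}

It suffices to argue along subsequences, so we assume that almost every $s$ is regular.

Let $\epsilon_j'$ be $\epsilon_j1_{\{|\epsilon_j|\le k^{1/4}\}}$ minus its $\F$-conditional mean, and let $\alpha_j'=\Var(\epsilon_j'|\F)$. By [N] there are constants $\upsilon_n\to0$ with $E[(\epsilon_j-\epsilon'_j)^2|\F]\le\upsilon_n$. In particular $\alpha_j'-\alpha_{t_j}\to0$ uniformly in $0\le j\le N$. Define
\begin{gather*}
m_j=X^c_{s_j}-X^c_{s_{j-1}},\qquad\mathbf z_j=(\sqrt k\,m_j,\ \epsilon_j'/\sqrt k),\qquad f_p=(g_p,h_p),\qquad f=(g,-g'),\\
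y_i=\sum_jf_{j-i}\cdot\mathbf z_j=\sqrt k\,(\ov{X^c}_i+\ov{\epsilon'}_i).
\end{gather*}
Let $e_r(i,j)$ be the $r$th elementary symmetric polynomial of the variables $f_{l-i}\cdot\mathbf z_l$, $l\le j$. For $r=2,3$ set
\[
U^{(r)}=k^{-3/2}\sum_ie_r(i,\infty),\qquad H_j=\frac1k\sum_if_{j-i}\,e_{r-1}(i,j-1),\qquad\widetilde H_j=\frac1k\sum_ig_{j-i}\,y_i^{r-1}.
\]
\emph{Whenever $r=3$ we also assume $\ell^*=O_P(1/k)$.} That case is used only for Theorem \ref{cont}.

Put $P_i=\max_j|e_{r-1}(i,j)|+|y_i|^{r-1}$. We claim that
\begin{equation}\label{P4}
k^{-2}\sum_iP_i^4=O_P(1).
\end{equation}
By Rosenthal's inequality, the maximal partial sums of $k^{-1/2}h_{j-i}\epsilon'_j$ and of its square have bounded conditional moments of every order. For $r=2$, the Burkholder--Davis--Gundy (BDG) inequality shows that $\sum_i\sup_{s\le t}|\ov{X^c}_{i,s}|^4$ is dominated by $\sum_i|\ov I_i\cap[0,t]|^2$, and Lemma \ref{win}(a) applies. For $r=3$, stop $X^c$ when $t-s_{N_t-k}$ reaches $L/k$. For large $L$ this changes nothing with probability close to one. After it, BDG bounds all moments of $P_i$.

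\subsubsection{Auxiliary limit theorems}

Let $(\G_t)$ be the right-continuous filtration generated by $(\F_t)$ and, at time 0, the whole of $\mu$. The pair $(B,\mu)$ has increments after $t$ that are independent of $\F_t$ and of each other. So $B$ is a $(\G_t)$-Brownian motion, while the $S_q$ are $\G_0$-measurable.

Let $(\G^n_t)$ be generated by $(\G_t)$ and the variables $\epsilon_j1_{\{t_j\le t\}}$. Given $\F$, the law of these variables is $\F_t$-measurable, so $(\G_t)$-martingales are $(\G^n_t)$-martingales.

\begin{lem}\label{clt}
Let $\Theta^n$ be $(\G^n_t)$-predictable, and let $a_j$ be $\G_{t_j}\vee\sigma(\epsilon_l:l<j)$-measurable. Put
\[
U^n=\int_0^T\Theta^ndB+\sum_{j=1}^Na_j\epsilon_j',\qquad\mathcal V^n_t=\int_0^t(\Theta^n_s)^2ds+\sum_{j=1}^{N_t}a_j^2\alpha_j' .
\]
Suppose that $\sup_{t\le T}|\int_0^t\Theta^n_sds|\toP0$ and $k^{1/4}\max_j|a_j|\toP0$. Suppose also that $\mathcal V^n_T\toP\mathcal V$ on $\Omega_0\in\F$, with $\mathcal V$ finite and $\F$-measurable. Then $E[\Psi e^{\mathrm iU^n}]\to E[\Psi e^{-\mathcal V/2}]$ for every bounded $\F$-measurable $\Psi$ that vanishes outside $\Omega_0$.
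\end{lem}

\begin{proof}
We may assume that $\Psi$ vanishes outside $\{\mathcal V<L\}$. Choose constants $\eta_n\to0$ and $j_n$ such that $k^{1/4}\max|a_j|\le\eta_n$ and $N\le j_n$ with probability tending to one. Replace $a_j$ by 0 if $k^{1/4}|a_j|>\eta_n$ or $j>j_n$, and replace $\Theta^n_s$ and $a_j$ by 0 once $\mathcal V^n_-$ exceeds $L$. On $\{\Psi\ne0\}$ this changes nothing, with probability tending to one.

Let $\Pi_j=E[e^{\mathrm ia_j\epsilon_j'}|\F\vee\sigma(\epsilon_l:l<j)]$, so that $\log\Pi_j=-\frac12a_j^2\alpha_j'(1+O(\eta_n))$. The process
\[
\mathcal E_t=\exp\Big(\mathrm i\int_0^t\Theta^ndB+\frac12\int_0^t(\Theta^n_s)^2ds\Big)\prod_{j=1}^{N_t}\frac{e^{\mathrm ia_j\epsilon_j'}}{\Pi_j}
\]
is a martingale, bounded uniformly in $n$. Its jump at $t_j$ has mean zero given $\F\vee\sigma(\epsilon_l:l<j)$.

Let $\Psi_t=E[\Psi|\G_t]$ and $d\langle\Psi,B\rangle_s=l_sds$, so that $E\int l^2ds<\infty$. Put $V^n_t=\int_0^t\Theta^n_sl_sds$. The variable $E[\mathcal E_T|\F]$ is $\G_T$-measurable, so integration by parts gives
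\[
E[\Psi\mathcal E_T]=E[\Psi_T\mathcal E_T]=E\Psi+\mathrm iE\int_0^T\mathcal E_s\,dV^n_s=E\Psi+\mathrm iE[\mathcal E_TV^n_T].
\]
Approximating $l$ in $L^2(ds)$ by step functions shows that $V^n_T\toP0$. Since $|V^n_T|^2\le L\int l^2ds$, we get $E[\Psi\mathcal E_T]\to E\Psi$. On $\{\Psi\ne0\}$ we have $\mathcal E_T=e^{\mathrm iU^n+\mathcal V/2}+o_P(1)$. It remains to replace $\Psi$ by $\Psi e^{-\mathcal V/2}$.
\end{proof}

Put $\mathbf M_t=(\sqrt kX^c_t,\ k^{-1/2}\sum_{j=1}^{N_t}\epsilon'_j)$ and $\mathbf w^n_S(u)=\mathbf M_{S+\tau_S(u)/k}-\mathbf M_S$. The steps of $\mathbf w^n_S$ are the vectors $\mathbf z_{N_S+p}$. Let $\mathbf w_S$ be, given $\F$, a two-sided planar Brownian motion with covariance rate $\Xi_{S\pm}$ on $\mathbb R_\pm$, where $\Xi=\mathrm{diag}(\sigma^2\sG,\alpha)$.

\begin{lem}\label{loc}
Let $S^1,\dots,S^p$ be $\G_0$-measurable times that are distinct and regular on $\Omega_0\in\F$. Let $U^n$ be as in Lemma \ref{clt}, with $\mathcal V^n_t\toP\mathcal V_t$ for all $t\le T$, where $\mathcal V$ is continuous and $\F$-measurable. Then on $\Omega_0$, for locally uniform convergence of paths,
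\[
(U^n,\mathbf w^n_{S^1},\dots,\mathbf w^n_{S^p})\toS(\sqrt{\mathcal V_T}\,\zeta,\mathbf w_{S^1},\dots,\mathbf w_{S^p}),
\]
and the limiting components are independent given $\F$.
\end{lem}

\begin{proof}
First consider the paths $v\mapsto\mathbf M_{S+v/k}-\mathbf M_S$. A linear combination of $U^n$ and finitely many increments of these paths has the form in Lemma \ref{clt}. The added integrands have $L^1(ds)$-norm $O(k^{-1/2})$, and the added coefficients are $O(k^{-1/2})$. By regularity, the brackets of the increments converge at the rates $\sigma^2_{S\pm}$ and $\alpha_{S\pm}/\sG_{S\pm}$. Their cross brackets with $U^n$ vanish by the Schwarz inequality, because $\mathcal V^n$ converges uniformly to a continuous limit. This gives the finite-dimensional convergence.

The first coordinate is tight by Kolmogorov's criterion. Given $\F$, the second is a sum of independent centered variables with variances $O(1/k)$ and size $O(k^{-1/4})$. By regularity it is tight with continuous limits. Now substitute $v=\tau_S(u)$.
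\end{proof}

The weights $f_p$ have uniformly bounded variation. Summation by parts therefore gives, jointly with Lemma \ref{loc} and locally uniformly in $(u,u')$,
\begin{equation}\label{e1}
e_1(N_S+\lfloor ku\rfloor,N_S+\lfloor ku'\rfloor)\toS\int_{-\infty}^{u'}f(v-u)\cdot d\mathbf w_S(v).
\end{equation}
For almost every fixed $s$, the process $\Xi$ is a.s.\ continuous at $s$, and
\[
\sum_{ku<p\le ku'}\mathbf z_{N_s+p}\mathbf z_{N_s+p}^*\toP(u'-u)\Xi_s .
\]
For the first diagonal entry this follows from Lenglart's inequality, since the durations near $s$ are $o_P(1/k)$. For the other entries it follows from a conditional variance bound. Since $2e_2$ is $e_1^2$ minus a sum of squares, $e_2$ then converges to the double iterated integral corresponding to \eqref{e1}.

Consequently, let $F_j$ be $y_j$, $\widetilde H_j$ or a coordinate of $H_j$. For almost every $s$, the path $u\mapsto F_{N_s+\lfloor ku\rfloor}$ converges stably to a continuous process $F_s(\cdot)$, which is stationary given $\F$. For two distinct times the convergence is joint, with conditionally independent limits. Write $\mathsf m_p(s)=E[F_s(0)^p|\F]$.

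\begin{lem}\label{lln}
\emph{(a)} If $c$ is a bounded measurable process, $p\in\{1,2\}$, and $F$ is $\widetilde H$ or a coordinate of $H$, then $\sum_jF_j^p\int_{I_j}c_sds\toP\int_0^Tc_s\mathsf m_p(s)ds$.

\emph{(b)} If $c$ is bounded and c\`adl\`ag, $p\in\{0,1,2,3\}$ and $t\le T$, then
\[
k^{-2}\sum_{j=0}^{N_t}c_{t_j}F_j^p\toP\int_0^tc_s\mathsf m_p(s)\sG_s^{-1}ds .
\]
\end{lem}

\begin{proof}
First replace $x^p$ by a bounded continuous function $\mathfrak f(x)$. In (a), the left side is then $\int c_s\mathfrak f(F_{N_s+1})ds$. Expand the second moment of its difference from the limit as a double integral. The integrand tends to 0 for almost every pair of times, by the joint stable convergence and conditional independence. Dominated convergence gives the claim.

For (b), let $n_s=k^{-1}\#\{0\le j\le N:s<t_j\le s+1/k\}$. Then $n_s\to1_{[0,T]}(s)/\sG_s$ in measure, and $\int_{\mathbb R} n_sds=(N+1)/k^2\toP\int_0^T\sG_s^{-1}ds$. By Scheff\'e's lemma, the convergence holds in $L^1(ds)$, in probability. The left side of (b) equals $\int n_s\mathsf a_sds$, where $\mathsf a_s$ is the average of $c_{t_j}1_{\{t_j\le t\}}\mathfrak f(F_j)$ over the indices counted by $n_s$. So we may replace $n_s$ by $1/\sG_s$. The bounded variable $\mathsf a_s$ converges stably to
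\[
c_s1_{\{s\le t\}}\,\sG_s\int_0^{1/\sG_s}\mathfrak f(F_s(u))du .
\]
By stationarity, the argument for (a) applies on the events where $1/\sG$ is bounded by a constant.

It remains to remove the truncation. We have $|y_j|\le P_j$ for $r=2$, and in the other cases $|F_j|\le C k^{-1}\sum_{j-k<i\le j}P_i$ for a constant $C$. So $k^{-2}\sum_jF_j^4=O_P(1)$ by \eqref{P4}, which settles (b). For (a), Jensen's and Schwarz's inequalities give
\begin{align*}
\sum_j|I_j|(F_j^2-L')^+&\le\frac1k\sum_i\ell_{i-1}(C^2P_i^2-L')^+\\
&\lesssim\frac L{L'}\,k^{-2}\sum_iP_i^4+\Big(\sum_i\ell_i^21_{\{k\ell_i>L\}}\Big)^{1/2}\Big(k^{-2}\sum_iP_i^4\Big)^{1/2}.
\end{align*}
Use Lemma \ref{win}(b), and let $n$, $L'$ and $L$ tend to infinity in this order.
\end{proof}

\begin{lem}\label{chaos}
$U^{(r)}$ satisfies the hypotheses on $U^n$ in Lemma \ref{loc}, with $\mathcal V_T=2\theta^{r-1}\Sigma_T^{(r)}/r!$.
\end{lem}

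\begin{proof}
We have $U^{(r)}=k^{-1/2}\sum_jH_j\cdot\mathbf z_j$. So $\Theta^n_s=H_{j,1}\sigma_{s-}$ on $I_j$, and $a_j=H_{j,2}/k$. By \eqref{P4}, $\max|a_j|=O_P(k^{-1/2})$. The local limit of $H$ is $\mathsf H_s=\int_0^1f(x)\mathsf e(x)dx$, where $\mathsf e(x)$ is the $(r-1)$-fold iterated integral of $f(v+x)\cdot d\mathbf w_s(v)$ over $v<0$. It is conditionally centered. Lemma \ref{lln} gives
\[
\int_0^t\Theta^n_sds\toP0,\qquad\mathcal V^n_t\toP\int_0^tE[\mathsf H_s^*\Xi_s\mathsf H_s|\F]\,\frac{ds}{\sG_s}.
\]
The first convergence is uniform in $t$ because $\mathcal V^n_T=O_P(1)$. Put $\mathsf k_y(x)=\int_{-\infty}^xf(v)^*\Xi_sf(v+y)dv$, so that $\mathsf k_y(\infty)=\theta R_s(y)$. By the isometry for iterated integrals,
\[
E[\mathsf H_s^*\Xi_s\mathsf H_s|\F]=\iint\mathsf k_y'(x)\frac{\mathsf k_y(x)^{r-1}}{(r-1)!}\,dxdy=\frac{2\theta^r}{r!}\int_0^1R_s(y)^rdy .\qedhere
\]
\end{proof}

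\subsubsection{Main body}

Define
\begin{align*}
\mathcal R_2(X,\epsilon)&=k^{-1/2}\sum_i\Big\{(\ov X_i+\ov\epsilon_i)^2-\int_0^T\ov g_i^2\,d[X,X]-k^{-2}\sum_jh_{j-i}^2\epsilon_j^2\Big\},\\
\mathcal R_3(X,\epsilon)&=k^{-1/2}\sum_i\Big\{(\ov X_i+\ov\epsilon_i)^3-\sum_{s\le T}\ov g_i(s)^3(\Delta X_s)^3-k^{-3}\sum_jh_{j-i}^3\epsilon_j^3\Big\}.
\end{align*}

\noindent\textit{Step 1) Reduction.} An edge window lies within distance $\ell^*$ of 0 or $T$. Summation by parts, Doob's inequality and Lemma \ref{win}(b) give $\max|\ov X_i|=o_P(k^{-1/4})$ and $\max|\ov\epsilon_i|=O_P(k^{-1/2})$ over the edge indices. So the edge terms $(\ov X_i+\ov\epsilon_i)^r$ contribute $o_P(1)$ to $\mathcal R_r$. Moreover,
\begin{gather*}
\sum_pg_p^r=k\psi_r+O(1)\quad(r=2,3),\qquad\sum_ph_p^2=k\psi_1+O(1),\qquad\sum_ph_p^3=-k\chi+O(1),\\
\sum_j\epsilon_j^2=O_P(k^2),\qquad\sum_j|\epsilon_j|^3=O_P(k^3),\qquad\sum_{j=1}^N(Y_j-Y_{j-1})^2=2\sum_j\epsilon_j^2+O_P(k).
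\end{gather*}
Hence the vector in Theorem \ref{main} equals $(k\sqrt{\Delta_n})^{-1/2}(\mathcal R_2/\psi_2,\mathcal R_3/\psi_3)^*+o_P(1)$.

Suppose \eqref{tail} holds, and let $x=\Delta_n^{-5/12}$. Then $P(\max|\epsilon_j|>x)\to0$ and $E[|\epsilon_j|^31_{\{|\epsilon_j|\le x\}}|\F]=o(x^{3/5})$ uniformly in $j$. Thus $\sum|\epsilon_j|^3=o_P(\Delta_n^{-5/4})$ and $\mathcal C^n=o_P(\Delta_n^{1/4})$.

\medskip\noindent\textit{Step 2) Truncation of the noise.} The noise enters $\mathcal R_2$ through a linear form and an off-diagonal quadratic form. Their squared coefficients sum to $O(k^{-1}\sum\ov X_i^2)$ and $O(N/k^2)$, and both are $O_P(1)$. So replacing $\epsilon$ by $\epsilon'$ causes an error with conditional variance $O_P(\upsilon_n)$.

With $x_j=h_{j-i}\epsilon_j/k$, the noise enters the $i$th term of $\mathcal R_3$ through
\[
3\ov X_i^2\ov\epsilon_i+3\ov X_i\ov\epsilon_i^2+6\sum_{j<l<l'}x_jx_lx_{l'}+3\sum_jx_j^2(\ov\epsilon_i-x_j).
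\]
Given $\F$, the variables $x_j$ and $\ov\epsilon_i-x_j$ are independent. The replacement therefore changes this expression by $\lesssim\sqrt{\upsilon_n}(\ov X_i^2k^{-1/2}+|\ov X_i|k^{-1}+k^{-3/2})$ in conditional $L^1$-norm. By \eqref{basic}, $\mathcal R_r(X,\epsilon)-\mathcal R_r(X,\epsilon')\toP0$ for $r=2,3$.

\medskip\noindent\textit{Step 3) Small jumps.} Let $Z=(\delta1_{E_m^c})\star(\mu-\nu)$ and $\ov\gamma_m=\int_{E_m^c}\gamma^2d\lambda$, so that $\ov\gamma_m\to0$. Write $X=X_0+\Lambda+M+Z$, where $M=X^c+(\delta1_{E_m})\star(\mu-\nu)$, and $\Lambda$ is Lipschitz and does not depend on $m$. Note that $[M,Z]=0$. We write $o_*(1)$ for variables that tend to 0 in probability as $n\to\infty$ and then $m\to\infty$, and $O_*(1)$ for variables that are tight in the same sense. We show that
\begin{equation}\label{small}
\mathcal R_r(X,\epsilon')-\mathcal R_r(X-Z,\epsilon')=o_*(1),\qquad r=2,3 .
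\end{equation}
By \eqref{basic} and \eqref{S}, $k^{-1}\sum\ov Z_i^2$ and $\int\tau\,d[Z,Z]$ are $o_*(1)$. The same quantities for $M$ are $O_*(1)$.

For $V\in\{M,Z\}$, with $d\langle V\rangle\le c\,dt$, put $\mathcal Q(V)=\sum_i\int_{\ov I_i}\ov V_{i,s}^2ds$, and let $[\ov V_i]$ be the quadratic variation of $\ov V_{i,\cdot}$. For a stopping time $\rho\le T$, set $I=\ov I_i\cap[0,\rho]$ and $a=E\int_I\ov V_{i,s}^2ds<\infty$. By Doob's inequality, the martingale $\ov V_{i,\cdot}^2-[\ov V_i]$ has a supremum on $[0,\rho]$ with second moment $\lesssim ca$. Hence
\[
a\lesssim E\int_I[\ov V_i]_sds+(ca\,E|I|^2)^{1/2},\qquad\text{and so}\qquad a\lesssim E\int_I[\ov V_i]_sds+c\,E|I|^2 .
\]
Lenglart's inequality and Lemma \ref{win}(a) now give $\mathcal Q(Z)=o_*(1)$ and $\mathcal Q(M)=O_*(1)$.

Let $\mathcal N_i$ be either of the martingales $\ov Z_{i,\cdot}^2-[\ov Z_i]$ and $\ov Z_{i,\cdot}\ov M_{i,\cdot}$. Then $\sum_i\langle\mathcal N_i\rangle_T\lesssim\mathcal Q(Z)+\ov\gamma_m\mathcal Q(M)$. At most $k$ of these martingales move at any time, so
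\begin{equation}\label{Ni}
\sum_i\mathcal N_{i,T}^2=o_*(1),\qquad k^{-1/2}\sum_i\mathcal N_{i,T}=o_*(1).
\end{equation}
For $r=2$, the only other terms in \eqref{small} are $2k^{-1/2}\sum\ov Z_i\ov\Lambda_i$ and $2k^{-1/2}\sum\ov Z_i\ov{\epsilon'}_i$. They are $o_*(1)$ by the Schwarz inequality, $\sum\ell_i^2=O_P(1)$ and \eqref{basic}.

For $r=3$, deleting a Lipschitz drift changes $\mathcal R_3$ by $O_P(\sqrt k\,\ell^*)=o_P(1)$. The terms containing $\epsilon'$ have conditional $L^1$-norm
\[
\lesssim k^{-1}\sum_i|\ov Z_i|\,\big(|\ov Z_i|+|\ov M_i|+k^{-1/2}\big)=o_*(1).
\]
By integration by parts, what remains is $k^{-1/2}\sum_i$ of
\[
3\ov Z_i\ov M_i(\ov M_i+\ov Z_i)+\ov Z_i(\ov Z_i^2-[\ov Z_i]_T)+\int_0^T\ov Z_{i,s-}\,d[\ov Z_i]_s+\int_0^T[\ov Z_i]_{s-}\,d\ov Z_{i,s}.
\]
The first two terms give $o_*(1)$ by \eqref{Ni} and the Schwarz inequality. For the last two, the normalized sums of absolute values are dominated by processes with terminal values
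\[
\frac{\ov\gamma_m}{\sqrt k}\sum_i\int_{\ov I_i}|\ov Z_{i,s}|ds\le\ov\gamma_m\sqrt{T\mathcal Q(Z)}
\]
and
\[
\sqrt{\frac{\ov\gamma_m}k}\sum_i\Big(\int_{\ov I_i}[\ov Z_i]_s^2ds\Big)^{1/2}\lesssim\Big(\ov\gamma_m[Z,Z]_T\int_0^T\tau\,d[Z,Z]\Big)^{1/2}.
\]
Both are $o_*(1)$, which proves \eqref{small}.

\medskip\noindent\textit{Step 4) Large jumps.} Fix $m$; constants may now depend on it. Write $X-Z=X_0+\Lambda'+X^c+J$, where $J=(\delta1_{E_m})\star\mu$ and $\Lambda'=\int b'ds$ with $b'$ bounded. With probability tending to one, no window contains two of the $S_q$. Expanding the square then gives
\begin{align*}
\mathcal R_2(X-Z,\epsilon')={}&2U^{(2)}+\frac2k\sum_i\ov J_iy_i+\frac2k\sum_i\ov{\Lambda'}_iy_i+k^{-1/2}\sum_i\ov{\Lambda'}_i(\ov{\Lambda'}_i+2\ov J_i)\\
&+k^{-1/2}\sum_pg_p^2\sum_j\Big(m_j^2-\int_{I_j}\sigma_s^2ds\Big)+2k^{-3/2}\sum_pg_ph_p\sum_jm_j\epsilon_j' .
\end{align*}
The third term equals $2\sum_j\widetilde H_j\int_{I_j}b'ds$ and tends to 0 by Lemma \ref{lln}(a). The fourth is $O_P(k^{-1/2}+\sqrt k\,\ell^*)$. The fifth tends to 0 by the BDG and Lenglart inequalities, since $k\sum|I_j|^2\toP0$. The sixth is $O_P(k^{-1/2})$. Similarly, after deleting the drift,
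\[
\mathcal R_3(X-Z,\epsilon')=\frac3k\sum_i\ov J_i^2y_i+3k^{-3/2}\sum_i\ov J_iy_i^2+k^{-2}\sum_iy_i^3+o_P(1).
\]
The last sum tends to 0 by Lemma \ref{lln}(b); its negative indices are negligible by \eqref{P4}.

Partition $\Omega$ according to the finite set of $q$ with $S_q<T$ and $\Delta X_{S_q}\ne0$. On each part, apply Lemmas \ref{win}(c), \ref{loc} and \ref{chaos} together with \eqref{e1}. The $y_i$ with $S_q\in\ov I_i$ are uniformly $O_P(1)$, so $k^{-3/2}\sum\ov J_iy_i^2\toP0$. For $a=1,2$, jointly with $U^{(2)}$,
\[
\frac{a+1}{\psi_{a+1}k}\sum_i\ov J_i^ay_i\toS\sum_{S_q<T}(\Delta X_{S_q})^a\int_{\mathbb R}(\varphi_a(v),-\varphi_a'(v))\cdot d\mathbf w_{S_q}(v).
\]
Thus $(\mathcal R_2/\psi_2,\mathcal R_3/\psi_3)(X-Z,\epsilon')$ has a centered, conditionally Gaussian stable limit. Its covariance is $\theta\Gamma_T$ with the sum over jumps restricted to the $S_q$. This matrix tends to $\theta\Gamma_T$ as $m\to\infty$. Steps 1--3 and Proposition 2.2.4 of \citet{JP} complete the proof.\qed

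\subsection{Proof of Theorem \ref{converse}}

We keep the notation above. The hypothesis on $N_t$ gives $\ell^*\toP0$.

\medskip\noindent\textit{Step 1) A Hilbert norm.} Let $\Phi=\phi_g^2$. Its Fourier transform is a positive multiple of $|\hat g|^2*|\hat g|^2$. It is continuous and strictly positive, because $\hat g$ is entire and not identically zero. So
\[
\langle\mathfrak m,\mathfrak m'\rangle=k^{-1}\iint\Phi(x-y)\,\mathfrak m(dx)\mathfrak m'(dy)
\]
is an inner product on finite signed measures.

Let $\mathfrak m$ put mass $k|I_j|$ at $j/k$, and let $\mathfrak m_\circ$ be its restriction to $k\le j\le N-k+1$. Define $\widetilde G(\int_0^s\sG_u^{-1}du)=\sG_s$ for $s\le T$, and $\widetilde G=0$ elsewhere. Let $\mathfrak l=\widetilde G(x/k)dx$. Since $N_s/k^2\toP\int_0^s\sG^{-1}_udu$, dominated convergence shows that $\langle\mathfrak l,\mathfrak l\rangle$, $\langle\mathfrak m,\mathfrak l\rangle$ and $\langle\mathfrak m_\circ,\mathfrak l\rangle$ all tend in probability to $v=\int\Phi\cdot\int_0^T\sG_sds$.

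\medskip\noindent\textit{Step 2) The variance.} By assumption,
\[
F=k^{-1/2}\sum_{i=0}^{N-k+1}\ov B_i^2-\sqrt k\,\psi_2T
\]
converges in law to $N(0,2v)$. Given $\F_0$, it is a quadratic polynomial in independent Gaussian increments. Keeping only the interior indices in its variance, we get
\[
\Var(F|\F_0)\ge2\langle\mathfrak m_\circ,\mathfrak m_\circ\rangle-O(\ell^*)\ge4\langle\mathfrak m_\circ,\mathfrak l\rangle-2\langle\mathfrak l,\mathfrak l\rangle-O(\ell^*)=2v-o_P(1).
\]
Let $W=E[F^2|\F_0]$. Hypercontractivity \citep[Theorem 5.10]{Jan} gives $E[F^4|\F_0]\le81W^2$. Applying this to $F\sqrt{1\wedge(L/W)}$ yields
\[
E[F^2\wedge L'|\F_0]\ge W\wedge L-81L^2/L'\qquad(L,L'>0).
\]
Hence $\limsup E[W\wedge L]\le2v$ for every $L$. Together with the lower bound, this forces $\Var(F|\F_0)\toP2v$ and $E[F|\F_0]\toP0$.

Let $\widetilde F$ be $F$ with the edge indices added. Then $E[\widetilde F|\F_0]=O(k^{-1/2})$. The difference $\widetilde F-F$ is a nonnegative quadratic form whose conditional mean tends to 0, so its conditional variance does too. Therefore
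\[
2\langle\mathfrak m,\mathfrak m\rangle=\Var(\widetilde F|\F_0)+O(\ell^*)\toP2v,\qquad\text{and so}\qquad\langle\mathfrak m-\mathfrak l,\mathfrak m-\mathfrak l\rangle\toP0 .
\]

\noindent\textit{Step 3) Local averages.} Let $w\in L^1$ have a compactly supported Fourier transform. By Plancherel's identity, $k^{-1}\|w*(\mathfrak m-\mathfrak l)\|_2^2\toP0$. The indicator of a bounded interval $I$ lies between two such functions whose integrals are arbitrarily close (the Beurling--Selberg functions; see \citealp{Vaa}). Since $\mathfrak m\ge0$, it follows that
\begin{equation}\label{avg}
k^{-1}\int\big|\mathfrak m(x+I)-|I|\,\widetilde G(x/k)\big|^2dx\toP0 .
\end{equation}
Fix $0<\eta<u/2$. For large $n$, for $s$ interior to $I_j$ and $j/k-\eta\le x<j/k$, we have
\[
\mathfrak m(x+(\eta,u-\eta])\le\tau_s(u)\le\mathfrak m(x+(0,u+\eta]).
\]
By \eqref{avg}, $|\tau_s(u)-u\widetilde G(x/k)|\le\mathsf d(x)$ for a function $\mathsf d$ with $k^{-1}\|\mathsf d\|_2^2\lesssim\eta^2+o_P(1)$. Moreover $\widetilde G(x/k)\toP\sG_s$ for almost every $s$, uniformly in such $x$. Average over $x$ and integrate in $s$ to get
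\[
\int_0^T|\tau_s(u)-u\sG_s|ds\le\frac1{k\eta}\int\mathsf d(x)\,\mathfrak m(x+(0,\eta])\,dx+o_P(1)\lesssim\eta+o_P(1),
\]
by the Schwarz inequality and \eqref{avg}. This proves \eqref{S} with $ds$ in place of $dA_s$.

The integrand is $\F_0$-measurable, hence predictable. After localization, the compensator of $A$ has a bounded density. Lenglart's inequality then gives \eqref{S} itself.\qed

\subsection{Proofs of Propositions \ref{suff} and \ref{iid}}

\begin{proof}[Proof of Proposition \ref{suff}]
(a) We may work on an event where $1/C\le G\le C$ on $[0,T]$. Let $\lambda_j=(t_j-t_{j-1})\wedge\bar r$. By Azuma's inequality, a sum of $O(\Delta_n^{-1/2})$ consecutive differences $\lambda_j-E[\lambda_j|\mathcal H_{t_{j-1}}]$ exceeds $\eta\sqrt{\Delta_n}$ in absolute value with probability at most $2\exp(-c\Delta_n^{3/2-2\xi})$, for some $c>0$. A union bound gives
\[
t_{i'}-t_i=\Delta_n\sum_{j=i}^{i'-1}G_{t_j}+o_P(\sqrt{\Delta_n}),
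\]
uniformly over $0\le i\le i'\le N\wedge(L/\Delta_n)$ with $i'-i\le u\Delta_n^{-1/2}+1$. For $L>2CT$ this forces $P(N<L/\Delta_n)\to1$. Consequently
\begin{equation}\label{ellstar}
\ell^*=O_P(1/k).
\end{equation}
So $D^n_s(u)$ is $O_P(1)$ uniformly in $s$, and it tends to $uG_s$ at each $s<T$ by right-continuity. Dominated convergence, along a subsequence on which the uniform errors vanish a.s., gives the second part of [S].

Next, split the observations into blocks of $\lceil\Delta_n^{-1/2}\rceil$. The integral of $1/G$ over a block is $\sqrt{\Delta_n}(1+o_P(1)+O(\mathrm{osc}))$, where osc is the oscillation of $G$ on the block. Only $O_P(1)$ blocks have $\mathrm{osc}>\eta$. Summing over the blocks gives the first part.

(b) Localize so that, in addition, $\sigma^2$ is bounded away from 0. Take a bounded $C^2$ function $\mathfrak f$, with bounded derivatives, equal to $x^2$ on $[-2,2]$. On $(t_j,t_{j+1}]$ the process $\mathfrak f((X-X_{t_j})/\sqrt{\Delta_n})$ has drift $\Delta_n^{-1}(\sigma_s^2+o(1))$ uniformly, since $\int\gamma^2\wedge(\gamma\sqrt{\Delta_n})\,d\lambda\to0$. Hence $E[t_{j+1}-\rho|\F_\rho]\lesssim\Delta_n$ for every stopping time $\rho\in[t_j,t_{j+1}]$. So the durations divided by $\Delta_n$ have uniformly exponential conditional tails.

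An overshoot larger than $\eta\sqrt{\Delta_n}$ has conditional probability $\lesssim\Delta_n\lambda(\gamma>\eta\sqrt{\Delta_n})\to0$. Therefore $E[\int_{t_j}^{t_{j+1}}\sigma_s^2ds|\F_{t_j}]=\Delta_n(1+o(1))$ uniformly. It follows that $EN=O(\Delta_n^{-1})$, that $r_n=o_P(\bar r)$, and that
\[
|\varrho_j|\lesssim o(1)+\eta+\sqrt{p_j}.
\]
Here $p_j$ is the $\F_{t_j}$-conditional probability that $\sigma^2$ oscillates by more than $\eta$ on $[t_j,t_j+\lambda_{j+1}]$. Since $\sigma$ is c\`adl\`ag, the number of $j\le N$ for which this happens is $O_P(1)$. Its compensator $\sum_{j\le N}p_j$ is then $O_P(1)$ as well, because the count has jumps of size one. By the Schwarz inequality, (a) applies.
\end{proof}

\begin{proof}[Proof of Proposition \ref{iid}]
(a) Under [S], Lemma \ref{win}(b) gives $\max_{j\le nT/2}\mathsf T_j=o_P(n^{3/4})$, which is equivalent to the tail condition.

Conversely, under the tail condition we may replace $\mathsf T_j$ by $\mathsf T_j'=\mathsf T_j\wedge n^{3/4}$, with probability tending to one. Moreover $E(\mathsf T_1')^2=o(\sqrt n)$. By the inequality of \citet{Lor}, the expected overshoot of a random walk with these steps is at most $E(\mathsf T_1')^2/E\mathsf T_1'$ at every level. The durations after the overshoot are i.i.d.\ and obey the law of large numbers in $L^1$. Thus $E\int_0^T|D^n_s(u)-u|ds\to0$ for the truncated scheme. We pass to $dA$ as at the end of the proof of Theorem \ref{converse}. The first part of [S] is the renewal law of large numbers.

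(b) Here $\Gamma_T^{22}=0$. So $\mathcal C^n$ can be dropped if and only if $n^{-5/4}\sum_{j\le nT}\epsilon_j^3\toP0$. By symmetrization and L\'evy's maximal inequality, this implies $nQ(|u|>n^{5/12})\to0$, which is \eqref{tail}. The converse is part of Theorem \ref{main}.
\end{proof}

\subsection{Proof of Theorem \ref{cont}}

We localize as before, with bounded sixth moments of the noise. By the Schwarz inequality, [C](ii) implies the hypothesis of Proposition \ref{suff}(a). So [S] and \eqref{ellstar} hold, and the results above apply with $r=3$.

Let $x_{ij}=g_{j-i}m_j+h_{j-i}\epsilon_j/k$, $p_{r,i}=\sum_jx_{ij}^r$ and $\pi_i=E[p_{2,i}|\F]$. Put
\[
\omega_i=k^{-1/2}+|\ov{X^c}_i|+\Big(\sum_{j=i}^{i+k}m_j^2\Big)^{1/2}.
\]
As for \eqref{P4}, $\sum_i\omega_i^4=O_P(1)$.

\medskip\noindent\textit{Step 1) Decomposition.} Over the edge indices, $p_{1,i}=O_P(k^{-1/2})$ uniformly. Hence, with $\Lambda=\int b\,ds$,
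\[
k\psi_3\PCV^n_T=\sum_ip_{1,i}^3+3\sum_i\ov\Lambda_ip_{1,i}^2+o_P(1).
\]
In the second sum we may replace $p_{1,i}^2$ by $y_i^2/k$, with an error $O_P(\sqrt{\upsilon_n})$. Lemma \ref{lln}(a) then gives
\begin{equation}\label{c1}
\sum_i\ov\Lambda_ip_{1,i}^2\toP\theta\psi_0\int_0^TR_s(0)b_sds .
\end{equation}
By Newton's identity,
\[
p_{1,i}^3=6\sum_{j<l<l'}x_{ij}x_{il}x_{il'}+3p_{1,i}\pi_i+\vartheta_i,\qquad\vartheta_i=3p_{1,i}(p_{2,i}-\pi_i)-2p_{3,i}.
\]
Given $\F$, these terms are $k$-dependent in $i$. Replacing $\epsilon$ by $\epsilon'$ in the $i$th triple sum causes a centered error with conditional variance $\lesssim\upsilon_n\omega_i^4/k$. So the triple sums add up to $U^{(3)}+o_P(1)$.

In conditional norms, Rosenthal's inequality gives
\[
\|p_{1,i}\|_6\lesssim\omega_i,\qquad\|p_{2,i}-\pi_i\|_3\lesssim\omega_i/k,\qquad\Var(p_{3,i}|\F)\lesssim\omega_i^4/k^2 .
\]
Thus $\Var(\sum_i\vartheta_i|\F)=O_P(1/k)$. In $E[\vartheta_i|\F]$ the terms containing $m_j\alpha_{t_j}$ cancel. With $K_q=\sum_pg_pg_{p+q}^2$, Lemma \ref{lln}(b) gives
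\begin{equation}\label{c2}
\sum_iE[\vartheta_i|\F]=\frac{\sum_ph_p^3}{k^3}\sum_{j=0}^N\beta_{t_j}-2K_0\sum_jm_j^3=-\chi\int_0^T\frac{\beta_s}{\sG_s}ds-2K_0\sum_jm_j^3+o_P(1).
\end{equation}
It remains to study $\sum_ip_{1,i}\pi_i$.

\medskip\noindent\textit{Step 2) Fluctuations of the squared returns.} Let $c=k^2\Delta_n\sigma^2G$. For $1\le j\le N+1$ put
\[
d_j=m_j^2-\int_{I_j}\sigma_s^2ds+\sigma_{t_{j-1}}^2\big(\lambda_j-E[\lambda_j|\F_{t_{j-1}}]\big),\qquad q_j=m_j^2-d_j-k^{-2}c_{s_{j-1}},
\]
and put $d_j=0$, $q_j=m_j^2$ otherwise. With probability tending to one,
\[
q_j=\int_{I_j}(\sigma_s^2-\sigma^2_{t_{j-1}})ds+\Delta_n\sigma^2_{t_{j-1}}\varrho_{j-1}\qquad(1\le j\le N),
\]
while $q_0$ and $q_{N+1}$ are $O_P(\bar r)$. The semimartingale $\sigma^2$ is the sum of a process of finite variation and a locally square-integrable martingale. So Doob's inequality gives $\sum_j\sup_{s\in I_j}(\sigma_s^2-\sigma^2_{s_{j-1}})^2=O_P(1)$. Therefore
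\begin{equation}\label{q}
\sum_jq_j^2=O_P(\bar r^2)+o_P(\Delta_n^{3/2})=o_P(k^{-3}).
\end{equation}
Except at the edge indices, where the discrepancy is $O_P(1/k)$ and so is negligible, we have
\[
\pi_i=\pi_i^0+\sum_jg_{j-i}^2(d_j+q_j),\qquad\pi_i^0=k^{-2}\sum_j\big(g_{j-i}^2c_{s_{j-1}}+h_{j-i}^2\alpha_{s_j}\big).
\]
By \eqref{q}, Young's inequality and $\sum p_{1,i}^2=O_P(k)$, the $q_j$ contribute $o_P(1)$ to $\sum_ip_{1,i}\pi_i$.

To bound the terms in $d_j$, stop $X^c$ and $\int\sigma^2ds$ when a duration first reaches $\bar r$, and keep only the indices $j\le Lk^2$. For large $L$ this changes nothing with probability close to one. Now $m_j$ and $d_j$ are $(\F_{t_j})$-martingale differences with conditional variances $\lesssim\bar r$ and $\lesssim\bar r^2$. By \eqref{basic}, $\sum_i\ov\epsilon_i\sum_jg_{j-i}^2d_j$ has second moment $\lesssim k^3\bar r^2\to0$. Next,
\[
\sum_i\ov{X^c}_i\sum_jg_{j-i}^2d_j=\sum_{l,j}K_{j-l}\,m_ld_j .
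\]
The parts $l<j$ and $l>j$ are martingales with second moments $\lesssim k^5\bar r^3$, which tends to 0 because $\xi>5/6$. By \eqref{q}, the diagonal part is
\begin{equation}\label{c3}
K_0\sum_jm_jd_j=K_0\sum_jm_j^3-K_0k^{-2}\sum_{j\ge1}m_jc_{s_{j-1}}-K_0\sum_jm_jq_j=K_0\sum_jm_j^3+o_P(1).
\end{equation}

\noindent\textit{Step 3) The leverage terms.} Since $\sum_ph_p=0$,
\[
\Var\Big(\sum_i\ov\epsilon_i\pi_i^0\Big|\F\Big)\lesssim k^{-2}\sum_{l=0}^N\mathrm{osc}_l^2,
\]
where $\mathrm{osc}_l$ is the oscillation of $(c,\alpha)$ on $[s_{l-k-1},s_{l+k}]$. Only $O_P(k)$ of these exceed a given $\eta>0$, so this variance tends to 0.

Let $V$ be a semimartingale. Let $w_q$ be weights with $|w_q|\lesssim k^{-1}1_{\{|q|\le k\}}$, $\sum_qw_q\to w$ and $\sum_{q\ge0}w_q\to w^+$. We claim that
\begin{equation}\label{strat}
\sum_lm_l\sum_qw_qV_{s_{l+q}}\toP w\int_0^TV_{s-}dX^c_s+w^+[X^c,V]_T .
\end{equation}
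With $\delta_jV=V_{s_j}-V_{s_{j-1}}$, the left side equals
\[
\sum_lm_l\sum_qw_qV_{s_{(l+q)\wedge(l-1)}}+\Big(\sum_{q\ge0}w_q\Big)\sum_jm_j\,\delta_jV+\sum_j\delta_jV\sum_{l<j}m_l\sum_{q\ge j-l}w_q .
\]
The first term is a stochastic integral against $X^c$. Its integrand is predictable, is dominated by a locally bounded process, and tends to $wV_-$. The second term tends to $w^+[X^c,V]_T$. The third is a stochastic integral against $V$. By summation by parts, its predictable integrand is bounded by a multiple of the modulus of continuity of $X^c$ at scale $\ell^*$, so this term tends to 0. This proves \eqref{strat}.

Apply \eqref{strat} to $V=\sigma^2G$ with $w_q=k^{-2}K_{q+1}$, and to $V=\alpha$ with $w_q=k^{-2}\sum_pg_ph_{p+q}^2$. The pairs $(w,w^+)$ are $(\psi_0\psi_2,\kappa_g)$ and $(\psi_0\psi_1,\kappa_{g'})$. Hence
\begin{equation}\label{c4}
\sum_i\ov{X^c}_i\pi_i^0\toP\theta\psi_0\int_0^TR_{s-}(0)dX^c_s+\theta^2\kappa_g[X,\sigma^2G]_T+\kappa_{g'}[X,\alpha]_T .
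\end{equation}

\noindent\textit{Step 4) Conclusion.} Combining \eqref{c1}, \eqref{c2}, \eqref{c3} and \eqref{c4}, we obtain
\[
k\psi_3\PCV^n_T=6U^{(3)}+\theta\psi_3\mathcal B_T+K_0\sum_jm_j^3+o_P(1).
\]
We have $K_0=k\psi_3+O(1)$ and $\sum|m_j|^3\toP0$. Restoring the drift in each increment, and deleting the indices $0$ and $N+1$, changes $k\sum m_j^3$ by $O_P(k\bar r)=o_P(1)$. So
\[
K_0\sum_jm_j^3=k\psi_3\sum_{j=1}^N(X_{t_j}-X_{t_{j-1}})^3+o_P(1).
\]
By Lemmas \ref{loc} and \ref{chaos}, $6U^{(3)}\toS(12\theta^2\Sigma_T^{(3)})^{1/2}\zeta$. Dividing by $k\sqrt{\Delta_n}\,\psi_3$ completes the proof.\qed

\end{document}
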